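\documentclass{article}
\usepackage{amsmath,amssymb,esint,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\Bo}{\mathcal B}
\newcommand{\en}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Boundary layer and wall law for a power-law fluid\\ over an arbitrary or random rough surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the slip that a rough wall induces on a non-Newtonian fluid. When the asperities of a wall are too small to be resolved, one replaces the wall by a plane, and accounts for the roughness through a boundary condition on this plane, a \emph{wall law}. Actual surfaces, such as the bed of a glacier or the wall of an extrusion die, are neither smooth nor periodic. One would therefore like to derive a wall law from the statistical homogeneity of the surface alone, and to know how accurate it is.

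\medskip
For Newtonian fluids, much is known. The usual model is a channel
$$\Omega^\eps=\{x=(x',x_d)\in\R^d,\ \eps\gamma(x'/\eps)<x_d<1\},\qquad -1\le\gamma\le0,$$
in which the velocity is expanded as $u^0(x)+\eps v(x/\eps)+\dots$ Here $u^0$ is the Poiseuille flow, and $v$ is a boundary layer, whose limit far from the wall gives the slip in Navier's law. Periodic patterns $\gamma$ were treated in \cite{APV,JM}. Beyond periodicity, the theory has three parts.
\begin{itemize}
\item The boundary layer system is well-posed for any Lipschitz pattern \cite{GVM,HP}, and above John boundaries \cite{HPZ}.
\item For stationary ergodic patterns, Navier's law has an error $o(\eps)$ \cite{BGV}.
\item The error is $O(\eps^{3/2}|\ln\eps|^{1/2})$ in the plane, for smooth patterns with finite range of dependence \cite{GV}. It is $O(\eps^{3/2})$ in three-dimensional pipes, under a spectral gap inequality \cite{HLZ}.
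\end{itemize}

We are interested in power-law fluids, governed by
\begin{equation}\label{channel}
-\dive S(Du^\eps)+\na\pi^\eps=e_1,\quad \dive u^\eps=0\ \text{ in }\Omega^\eps,\qquad u^\eps|_{\partial\Omega^\eps}=0,
\end{equation}
where $Du$ is the symmetric gradient and $S(F)=|F|^{p-2}F$. G\'erard-Varet and Wr\'oblewska-Kami\'nska \cite{GVW} constructed the boundary layer and derived a wall law when $d=2$ and $\gamma$ is smooth and periodic. To our knowledge, there is no result for non-periodic patterns when $p\ne2$. We establish here all three parts of the theory, in the range
\begin{equation}\label{H}
d=2,\ 1<p<\infty,\qquad\text{or}\qquad d=3,\ 1<p<4.
\end{equation}
It contains all shear thinning fluids, as well as the Smagorinsky exponent $p=3$. No regularity is required of $\gamma$. Precisely:
\begin{itemize}
\item The nonlinear boundary layer system is well-posed for \emph{every measurable} $\gamma$ (Theorem \ref{thWP}).
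\item For stationary ergodic patterns, the boundary layer converges to a constant. Under finite range of dependence, and for $p<\frac{2d}{d-1}$, it does so at the optimal rate $y_d^{-(d-1)/2}$, with Gaussian moments (Theorem \ref{thCV}).
\item The resulting wall law has an error $o(\eps)$. Under finite range of dependence, and for all $1<p\le2$, the error is $O(\eps^{3/2}|\ln\eps|^{1/2})$ if $d=2$ and $O(\eps^{3/2})$ if $d=3$. Both rates are sharp (Theorem \ref{thERR}).
\end{itemize}
As in the works on random walls quoted above, the outer flow is of Poiseuille type. We do not treat the case $d=3$, $p\ge4$.

\medskip
The Newtonian proofs rely on linear tools in the rough domain, such as its Green function. These are not available here. Near the wall, the viscosity $|Du|^{p-2}$ may vanish or blow up, on sets about which nothing is known. The difference of two solutions thus solves an equation which is not uniformly elliptic, and its local energy estimate contains a \emph{sublinear} term. Our main observation is that this term lives in a layer of bounded thickness, where it carries the derivative of a cut-off function, and that this makes it summable under \eqref{H}. We then alternate two estimates. Smallness of the difference far from the wall implies a better smallness of its energy near the wall, which in turn improves the bound far from the wall. Finitely many such steps give a Saint-Venant estimate. The same loop, with a gain from independence at each turn, gives the central limit rate.

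\medskip
We end with some related references. The dyadic decomposition into conditional expectations used in paragraph \ref{secCV} comes from \cite{VZ,GV}, and the improvement of an exponent by iteration is a familiar device of quantitative homogenization \cite{AKM}. The duality argument for kernel bounds goes back to \cite{AL}. The blow-up proof of Lemma \ref{epsreg} is the classical one of partial regularity theory, see \cite{FS}. Optimal rates for nonlinear equations with random \emph{coefficients} were obtained in \cite{FN,CG}, for non-degenerate operators. Power-law fluids in unbounded pipes and in thin rough films are studied in \cite{MP,AS}.

\section{Boundary layer analysis}

We set $n=d-1$, $p_-=\min(p,2)$, $p_+=\max(p,2)$, and identify $\R^n$ with the horizontal plane. We write $B_r(y)=y+(-r,r)^d$, $Q_r(x)=x+(-r,r)^n$, $\square_k=k+(0,1)^n$, and omit the center when it is $0$. A superscript $+$ on a cube denotes its part in $\{y_d>0\}$.

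A \emph{wall} is a measurable function $\gamma:\R^n\to[-1,0]$. Walls are endowed with the $L^1_{loc}$ topology. Let
$$\V_\gamma=\{w\in W^{1,p}_{loc}(\R^d)^d,\ \dive w=0,\ w=0\text{ a.e. in }\{y_d<\gamma(y')\}\}.$$
For continuous $\gamma$, this is the usual no-slip condition. Given a shear rate $\xi\in\R^n\setminus\{0\}$, let $A=A_\xi=\frac12(\xi\otimes e_d+e_d\otimes\xi)$. The boundary layer system of \cite{GVW} reads, in weak form,
\begin{equation}\label{BL}
v\in\V_\gamma,\quad u=\xi\max(y_d,0)+v,\quad \int S(Du):D\varphi=0\ \text{ for all compactly supported }\varphi\in\V_\gamma.
\end{equation}
Its natural energy density is $\Psi(|Dv|)$, where $\Psi(t)=(1+t)^{p-2}t^2$. We set
$$M(r)=\sup_{\rho\ge r,\ x\in\R^n}\ \rho^{-n}\int_{B_\rho(x)}\Psi(|Dv|).$$
A \emph{solution} will always mean a solution of \eqref{BL} with $M(1)<\infty$, that is, with bounded energy per unit area.

A random wall is \emph{stationary} (resp.\ \emph{ergodic}) if its law is invariant (resp.\ invariant and ergodic) under translations by $\Z^n$. It has \emph{range} $\ell\ge1$ if its restrictions to any two sets at distance at least $\ell$ are independent. We assume \eqref{H} throughout.

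\begin{Theorem}[Well-posedness]\label{thWP}
For every wall $\gamma$ and every $\xi\neq0$, there is a unique solution $v$, and it is a Borel function of $\gamma$. There are $C$ and an integer $h$, depending only on $p$ and $d$, such that
\begin{equation}\label{bounds}
\sup_{k\in\Z^n}\|v\|_{W^{1,p}(\square_k\times(-2,h+1))}\le C|\xi|,\qquad |v(y)|+y_d|\na v(y)|\le C|\xi|\ \text{ for }y_d\ge h.
\end{equation}
\end{Theorem}

\begin{Theorem}[Convergence at infinity]\label{thCV}
Let $\gamma$ be stationary. Then $\E v(y)$ converges to a constant horizontal vector $u^\infty=\mathcal F(\xi)$ as $y_d\to\infty$. Let $\Upsilon(y)=|v(y)-u^\infty|+y_d|\na v(y)|$.
\begin{description}
\item[i)] If $\gamma$ is ergodic, then $v(y',y_d)\to u^\infty$ almost surely for each $y'$, and
$$\theta(t):=\sup_{y_d\ge t}\big(\E\,\Upsilon(y)^2\big)^{1/2}\to0\quad\text{as }t\to\infty.$$
\item[ii)] Let $\gamma$ have range $\ell$. Let $\alpha=\frac{d-1}2$ if $p<\frac{2d}{d-1}$, and let $0<\alpha<\frac1{p-2}$ otherwise. For some $c=c(p,d,\alpha)>0$,
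$$\E\exp\Big(c\,(y_d/\ell)^{2\alpha}\,\Upsilon(y)^2/|\xi|^2\Big)\le2\quad\text{for all }y_d\ge h.$$
\item[iii)] If $p<\frac{2d}{d-1}$, there are a stationary wall of finite range and $c>0$ such that $\E|v(y)-u^\infty|^2\ge c\,y_d^{1-d}$ for all large $y_d$.
\end{description}
\end{Theorem}

If $v$ is a solution for $\xi$, then $\lambda v$ is a solution for $\lambda\xi$, for all real $\lambda\ne0$. In this section we may therefore assume $|A|=1$. Constants do not depend on the wall. We set
$$\en(F,G)=(S(F)-S(G)):(F-G),\qquad a=S'(A),\qquad N=S(A+Dv)-S(A)-aDv.$$
The inequalities that we use, and the Bogovskii operator $\Bo$, are recalled in the appendix. In particular $|N|\le C\Psi(|Dv|)$.

\subsection{A priori estimates}

As the wall has no regularity, the pressure cannot be estimated near it. The next lemma replaces such an estimate. For $w\in\V_\gamma$ with horizontal part $w'$, we denote
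$$\psi(y)=\int_{-1}^{y_d}w'(y',s)\,ds,\qquad\text{so that}\quad \dive'\psi=-w_d.$$

\begin{Lemma}\label{cutoff}
Let $t\ge0$, $r\ge2t+2$. Let $\eta$ be smooth, zero outside $Q_r\times(-\infty,r)$, independent of $y_d$ for $y_d\le t+1$, with $|\na\eta|+|\na^2\eta|\le C/\delta$. For $w\in\V_\gamma$, there is $\varphi\in\V_\gamma$, supported in $\overline{B_r}$, such that $D\varphi=\eta Dw+\mathcal R-D\Bo f$. Here $\Bo$ is the Bogovskii operator of $Q_r\times(t,r)$, and
$$|\mathcal R|\le\frac C\delta\Big(|w|+1_{y_d<t+1}(|\psi|+|\na\psi|)\Big),\qquad |f|\le\frac C\delta\Big(1_{y_d>t}|w|+1_{t<y_d<t+1}|\psi|\Big).$$
\end{Lemma}
\emph{Proof.} Let $\zeta(y_d)$ be smooth, equal to $1$ for $y_d\le t$ and to $0$ for $y_d\ge t+1$. The field $\eta w-\zeta(\na'\eta\cdot\psi)e_d$ is in $W^{1,p}$, has compact support, and vanishes below the wall, because $\psi$ does. Its divergence is $f=(1-\zeta)\na\eta\cdot w-\zeta'\,\na'\eta\cdot\psi$, which has zero integral and vanishes for $y_d<t$. We subtract $\Bo f$ to get $\varphi$. \qed

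Only the values of $w$ and $\gamma$ above $Q_r$ matter in this lemma.

\begin{Proposition}\label{apriori}
Every solution satisfies $M(1)\le C$, and $\fint_{B_r(x)}|v|\le C$ for all $r\ge1$, $x\in\R^n$.
\end{Proposition}
\emph{Proof.} We take $x=0$ and $r\ge2$. Since $v=0$ for $y_d<-1$, Korn's inequality gives $\int_{B_\rho}\Psi(|\na v|)\le C\rho^nM(r)$ for $\rho\ge r$. Hence
$$\sup_{-1\le s\le0}\int_{Q_\rho}|v(y',s)|\,dy'+\int_{B_\rho^+}|N|\le C\rho^n(1+M(r)),\qquad\rho\ge r.$$
We insert this in the representation formula of Lemma \ref{rep}, with $t=0$. The averages of its kernels over $y\in B_{2r}^+$ are bounded by $Cr(r+|z|)^{-d}$. Summing over dyadic shells, we find
\begin{equation}\label{L1}
\fint_{B_{2r}}|v|\le C(1+M(r)).
\end{equation}

We now apply Lemma \ref{cutoff} to $v$, with $t=0$, $\delta=r$, and $\eta$ equal to $1$ on $B_r$ and cut off at distance $2r$. We have $\int(S(Du)-S(A)):D\varphi=0$. In $\{y_d>-1\}$, the matrices $Du-A$ and $Dv$ differ by $A1_{-1<y_d<0}$. By \eqref{A3}, and Jensen's inequality for the terms in $\psi$, we get for any $\mu>0$
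$$\int_{B_r}\Psi(|Dv|)\le\mu r^nM(r)+C_\mu r^n+C_\mu\int_{B_{2r}}\Big(\Psi(|v|/r)+\Psi(|\na v|/r)\Big).$$
The integral of $\Psi(|\na v|/r)$ is at most $Cr^{n-1}M(r)$. That of $\Psi(|v|/r)$ is estimated by \eqref{A4} and \eqref{L1}. So, for $r$ larger than a constant $r_1$,
$$r^{-n}\int_{B_r}\Psi(|Dv|)\le\tfrac12M(r)+C+Cr\,\Psi\Big(\frac{1+M(r)}r\Big).$$
This holds for all centers and all larger radii. Thus there is $C_1\ge1$ with the following property:
$$r\ge r_1\ \text{ and }\ C_1(1+M(r))^2\le r\quad\Longrightarrow\quad M(r)\le C_1+1.$$
The hypothesis holds for $r$ large, because $M(1)<\infty$. Moreover $M(r/2)\le4M(r)$. The bound $M(r)\le C_1+1$ therefore passes from $r$ to $r/2$, as long as $r/2\ge\max(r_1,C_1(4C_1+5)^2)$. This proves $M(1)\le C$, and \eqref{L1} gives the second claim. \qed

\begin{Lemma}\label{reg}
There is an integer $h$ such that every solution satisfies \eqref{bounds}, and $|Dv|\le\frac14$ for $y_d\ge h/2$. If $\tilde v$ is a constant, or a solution above another wall with the same $\xi$, then $w=v-\tilde v$ satisfies
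\begin{equation}\label{interior}
|w(y)|+y_d|\na w(y)|\le C\fint_{B_{y_d/4}(y)}|w|,\qquad y_d\ge h.
\end{equation}
\end{Lemma}
\emph{Proof.} The average of $\Psi(|Dv|)$ on $B_{y_d/2}(y)$ is at most $C/y_d$. For $y_d$ large, Lemma \ref{epsreg} shows that the rescaled H\"older norm of $Dv$ on $B_{y_d/4}(y)$ is at most $Cy_d^{-1/2}$. This defines $h$. On this cube, $w$ solves a linear Stokes system with the positive H\"older coefficients $\int_0^1S'(A+D\tilde v+sDw)\,ds$. So \eqref{interior} follows from \eqref{schauder}. With $\tilde v=0$, Proposition \ref{apriori} and Korn's inequality give \eqref{bounds}. \qed

In particular $|N|\le Cy_d^{-2}$ for $y_d\ge h$. Let $y_d=h+R$ with $R\ge h$, and $\hat y=(y',R)$. For a cube $I\subset\R^n$, we set
$$X_I=\int_IP(\hat y,z')\,v(z',h)\,dz'+\int_{I\times(0,R/2)}K(\hat y,z)\,N(z+he_d)\,dz,\qquad k_I=\sup_{z'\in I}\frac R{(R+|z'-y'|)^d},$$
with the kernels of Lemma \ref{rep}. On the domains of integration, both kernels are bounded by $Ck_I$. The region $z_d>R/2$ contributes $O(1/R)$ to the representation formula with $t=h$. Hence, for any partition of $\R^n$ into cubes of half-side $r\in[1,4R]$,
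\begin{equation}\label{dec}
v(y)=\sum_IX_I+O(1/R),\qquad|X_I|\le Cr^nk_I,\qquad\sum_Ir^nk_I\le C,\qquad\sum_Ik_I^2\le C(rR)^{-n}.
\end{equation}

\subsection{Saint-Venant estimate}

We now compare solutions $v,\tilde v$ above two walls $\gamma,\tilde\gamma$, with the same $\xi$. We denote
$$w=v-\tilde v,\qquad\tau=S(Du)-S(D\tilde u),\qquad E(\rho)=\int_{B_\rho}\en(Du,D\tilde u).$$
The loss caused by the degeneracy is measured by the exponent
$$m=\frac{2p}{2-p}\ \text{ if }p<2,\qquad m=3\ \text{ if }p=2,\qquad m=\frac p{p-2}\ \text{ if }p>2.$$
Condition \eqref{H} says exactly that $m>n$.

The next estimate will be used for both deterministic and random walls. For a random variable $X$, let $\|X\|_{[j]}=\inf\{\lambda>0,\ \E\exp(|X/\lambda|^j)\le2\}$, $j=1,2$. These are norms, they are contracted by conditional expectations, and $\||X|^2\|_{[1]}=\|X\|_{[2]}^2$. For deterministic $X$, they are fixed multiples of $|X|$.

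\begin{Proposition}\label{compare}
Let $r\ge4h$ be a power of $2$, and $\alpha\ge0$. Assume that $\gamma=\tilde\gamma$ on $Q_{2r}$, and that $\|w(y)\|_{[2]}\le\Lambda y_d^{-\alpha}$ for $y\in B_{2r}$, $y_d\ge h$. Let $\lambda=\Lambda^2r^{-1-2\alpha}+r^{-m}$. Then, with $C=C(p,d,\alpha)$,
\begin{equation}\label{comp1}
\|E(r)\|_{[1]}\le Cr^n\lambda,
\end{equation}
\begin{equation}\label{comp2}
\Big\|\int_{Q_r}|w(y',h)|\,dy'+\int_{Q_r\times(h,r)}|N-\tilde N|\Big\|_{[2]}\le Cr^n\lambda^{1/p_+}.
\end{equation}
The same holds for cubes centered at any point of $\Z^n$.
\end{Proposition}
\emph{Proof.} \emph{Step 1: the degenerate layer.} Let $T_k=\square_k\times(-2,h+1)$ and $E_k=\int_{T_k}\en(Du,D\tilde u)$. By \eqref{bounds}, $Du$ and $D\tilde u$ are bounded in $L^p(T_k)$. So $E_k\le C$ and $E(2r)\le Cr^n$. By \eqref{A1} and the inequalities of H\"older and Korn,
$$\|w\|_{W^{1,p}(T_k)}\le CE_k^{1/p_+},\qquad\|\tau\|_{L^{p'}(T_k)}\le CE_k^{1/\max(2,p')}.$$
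For $y_d\ge h$, we have $\en(Du,D\tilde u)\simeq|Dw|^2\simeq|\tau|^2$. Korn's inequality then bounds $w$ in $H^1(\square_k\times(h,h+1))$ by $CE_k^{1/p_+}$. Also, $W^{1,1}(\square_k)\subset L^2(\square_k)$, because $n\le2$. Therefore
\begin{equation}\label{cell}
\|w(\cdot,h)\|_{L^2(\square_k)}+\|\psi\|_{L^2(\square_k\times(h,h+1))}\le CE_k^{1/p_+}.
\end{equation}
The exponent $m$ was chosen so that
\begin{equation}\label{cell2}
\|\tau\|_{L^{p'}(T_k)}\|w\|_{W^{1,p}(T_k)}+E_k^{2/p_+}\le CE_k^{1-1/m}.
\end{equation}

\emph{Step 2: energy estimate.} Let $r\le\rho<\rho'\le2r$ be integers, and $\delta=\rho'-\rho$. We apply Lemma \ref{cutoff} to $w$, with $t=h$, and $\eta$ equal to $1$ on $B_\rho$ and cut off at distance $\rho'$. The field $\varphi$ is a test field for both walls, so $\int\tau:D\varphi=0$. In the cells $T_k$, we estimate $\tau:\mathcal R$ by \eqref{cell2}. The rest of $\mathcal R$, and $\Bo f$, are supported in $\{y_d\ge h\}$, and we estimate them in $L^2$, using \eqref{cell}. For any $\mu>0$, we obtain
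$$E(\rho)\le\mu E(\rho')+\frac{C_\mu}\delta\sum_{\square_k\subset Q_{\rho'}}E_k^{1-1/m}+\frac{C_\mu}{\delta^2}\int_{Q_{\rho'}\times(h,\rho')}|w|^2.$$
Let $0<\kappa<\frac12$. We cover $Q_{\rho'}\times(h,h+\kappa\delta)$ by cubes of side $\kappa\delta$ contained in it, with bounded overlap. By \eqref{A5}, \eqref{cell} and \eqref{cell2},
$$\frac1{\delta^2}\int_{Q_{\rho'}\times(h,h+\kappa\delta)}|w|^2\le C\kappa^2E(\rho')+\frac C\delta\sum_{\square_k\subset Q_{\rho'}}E_k^{1-1/m}.$$
We choose $\kappa$ small in terms of $\mu$, and use Young's inequality $\delta^{-1}E_k^{1-1/m}\le\mu'E_k+C_{\mu'}\delta^{-m}$ with $\mu'$ small. After renaming $\mu$,
$$E(\rho)\le\mu E(\rho')+C_\mu r^n\delta^{-m}+\frac{C_\mu}{\delta^2}\int_{Q_{2r}\times(h+\kappa\delta,2r)}|w|^2.$$
With $s=\max(m,2+2\alpha)$, the assumption on $w$ gives
$$\|E(\rho)\|_{[1]}\le\mu\|E(\rho')\|_{[1]}+C_\mu r^n\lambda\,(r/\delta)^s.$$
We take $\mu=2^{-s-1}$ and iterate along $\rho_j=2r-2^{-j}r$, $0\le j\le J=\log_2r$. The errors form a geometric series, and the last term is at most $C\mu^Jr^n\le Cr^{n-m}$. This proves \eqref{comp1}.

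\emph{Step 3.} For $y_d\ge h$, we have $|N-\tilde N|\le C(|Dv|+|D\tilde v|)|Dw|\le Cy_d^{-1}|Dw|$. By \eqref{cell}, H\"older's inequality and $E(r)\le Cr^n$, the random variable in \eqref{comp2} is at most $Cr^n(r^{-n}E(r))^{1/p_+}$. Since $t^{1/p_+}\le1+t^{1/2}$, \eqref{comp2} follows from \eqref{comp1}. \qed

From now on, we denote
$$\nu(\alpha)=\min(1+2\alpha,m),\qquad\beta(\alpha)=\nu(\alpha)/p_+.$$

\begin{Proposition}\label{SV}
There are $C,\kappa>0$ such that, if $\gamma=\tilde\gamma$ on $Q_L$ with $L\ge1$, then $E(L^\kappa)\le CL^{-\kappa}$.
\end{Proposition}
\emph{Proof.} We may assume $L$ large. Say that $\alpha$ is \emph{admissible} if there are $C$ and $\kappa\in(0,1]$ such that, for all such pairs of walls, $|w(y)|\le Cy_d^{-\alpha}$ in $B_{L^\kappa}\cap\{y_d\ge h\}$. By \eqref{bounds}, $0$ is admissible.

Let $\alpha$ be admissible, and $L_1=L^\kappa$. If $\nu(\alpha)>n$, we conclude by \eqref{comp1} with $r\simeq L_1/2$. Otherwise $\beta=\beta(\alpha)\le1$, and we claim that $\beta$ is admissible. Let $y\in B_{\sqrt{L_1}}$, with $y_d\ge4h$. We use \eqref{dec} with dyadic cubes $I=Q_r(x)$, where $y_d\le r<2y_d$. If $Q_{2r}(x)\subset Q_{L_1}$, then $|X_I-\tilde X_I|\le Cr^{n-\beta}k_I$ by \eqref{comp2}. The other cubes are at distance at least $L_1/2$ from $y'$, and contribute at most $CR/L_1\le C/R$. Hence $|w(y)|\le Cy_d^{-\beta}$, as claimed.

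Each step replaces $\nu$ by $\min(1+2\nu/p_+,m)$. Starting from $\nu=1$, these iterates increase to $m$. Since $m>n$, they exceed $n$ after finitely many steps. \qed

\subsection{Well-posedness}

\emph{Proof of Theorem \ref{thWP}.} Two solutions above the same wall satisfy Proposition \ref{SV} for every $L$. So $Dw=0$, and $w=0$. The bounds \eqref{bounds} are in Lemma \ref{reg}.

For existence, let $L$ be an integer and $\gamma^L$ the $2L$-periodic extension of $\gamma|_{Q_L}$. Among periodic fields $v\in\V_{\gamma^L}$, we minimize
$$\int_{Q_L\times(-1,\infty)}\Big(\tfrac1p|Du|^p-\tfrac1p|A|^p-S(A):(Du-A)\Big).$$
The integrand is strictly convex and comparable to $\Psi(|Du-A|)$, and the integral is finite for $v=0$. By Korn's inequality and the direct method, there is a unique minimizer $v^L$. Testing with periodized compactly supported fields shows that it satisfies \eqref{BL}. Its energy per period is finite, so $M(1)<\infty$. It therefore obeys the bounds of Proposition \ref{apriori}, uniformly in $L$.

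For $L'>L$, the walls $\gamma^L$ and $\gamma^{L'}$ agree on $Q_L$. By Proposition \ref{SV}, \eqref{A1} and Korn's inequality, $(v^L)$ is a Cauchy sequence in $W^{1,p}_{loc}$. Its limit is a solution above $\gamma$.

Finally, replace the constraint below the wall by the condition $v=0$ for $y_d<-1$, and the penalty $j\int_{\{y_d<\gamma^L\}}|v|^p$ over a period. The new minimizer depends continuously on $\gamma$ for the weak topology, and converges weakly to $v^L$ as $j\to\infty$. So $v^L$, and then $v$, are Borel functions of $\gamma$. \qed

\subsection{Convergence at infinity}\label{secCV}

Let $\gamma$ be stationary. A field $Z(\gamma,y)$ is \emph{stationary} if $Z(\gamma(\cdot+k),y)=Z(\gamma,y+k)$ for $k\in\Z^n$. By uniqueness, $v$ is stationary. We write $\langle f\rangle=\E\int_{\square_0\times(-1,\infty)}f$.

\begin{Lemma}\label{stat}
Let $Z\in\V_\gamma$ be stationary and zero above a fixed height, with $\langle|\na Z|^p\rangle<\infty$. Then $\langle(S(Du)-S(A)):DZ\rangle=0$.
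\end{Lemma}
\emph{Proof.} We apply Lemma \ref{cutoff} to $Z$, with $t=0$ and $\eta=\eta_0(\cdot/r)$. The norm of $\mathcal R-D\Bo f$ in $L^p(\Pb\times\R^d)$ is $O(r^{n/p-1})$. By \eqref{bounds}, the norm of $S(Du)-S(A)$ in $L^{p'}(B_r\cap\{y_d>-1\})$ is $O(r^{n/p'})$. We take the expectation of $\int(S(Du)-S(A)):D\varphi=0$, divide by $r^n$, and let $r\to\infty$. \qed

\noindent\emph{Proof of Theorem \ref{thCV}.}

\subsubsection*{The mean}
Let $\bar v(y_d)=\E\int_{\square_0}v\,dy'$. It is horizontal, because $v_d=-\dive'\psi$. We apply Lemma \ref{stat} to $Z=\phi(y_d)\omega$, with $\omega\in\R^n$ and $\phi\in C_c^\infty(0,\infty)$. It shows that $\E\int_{\square_0}(S(Du)-S(A)):A_\omega\,dy'$ does not depend on $y_d>0$. This quantity tends to $0$ at infinity, so
$$aA_{\partial_d\bar v}:A_\omega=-\E\int_{\square_0}N:A_\omega\,dy'=O(|\omega|y_d^{-2}).$$
Taking $\omega=\partial_d\bar v$ gives $|\partial_d\bar v|\le Cy_d^{-2}$. Thus $\bar v$ has a limit $u^\infty$. As $\E v$ is periodic and $|\na v|\le C/y_d$,
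\begin{equation}\label{mean}
|\E v(y)-u^\infty|\le C/y_d.
\end{equation}

\subsubsection*{Ergodic walls}
Fix $y'$ and $H\ge1$. In \eqref{dec}, we restrict the integral of $N$ to $z_d<H$, at a cost $O(1/H)$. We then freeze the kernels on each unit cell. By their homogeneity and continuity, as $R\to\infty$,
$$v(y)=R^{-n}\sum_{k\in\Z^n}b\Big(\frac{k-y'}R\Big)Y_k+O(1/H)+o(1),\qquad Y_k=\Big(\int_{\square_k}v(\cdot,h),\ \int_{\square_k\times(h,h+H)}N\Big).$$
Here $b$ is continuous and deterministic, with $|b(x)|\le C(1+|x|)^{-d}$, and $(Y_k)$ is bounded and stationary. We approximate $b$ by step functions. By the ergodic theorem, the sum converges almost surely to $(\int b)\E Y_0$. Letting $H\to\infty$, we find $v(y)-\E v(y)\to0$ almost surely.

Since $v$ is bounded, the convergence holds in $L^2(\Pb)$. It is uniform in $y'$, by stationarity and $|\na v|\le C/y_d$. Together with \eqref{mean}, and \eqref{interior} for $\tilde v=u^\infty$, this proves i).

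\subsubsection*{Walls of finite range}
We may assume that $\ell\ge4h$ is a power of $2$. Consider the property
\begin{equation}\label{Halpha}
\|v(y)-u^\infty\|_{[2]}\le C(\ell/y_d)^\alpha\quad\text{for all }y_d\ge h,
\end{equation}
with $C$ independent of $\ell$ and of the law. It holds for $\alpha=0$. We assume it for some $\alpha$, set $\beta=\beta(\alpha)$, and improve it. It is enough to consider $R=y_d-h\ge\ell$.

Let $I=Q_r(x)$ be a dyadic cube with $\ell\le r\le R$. Let $\hat I=Q_{2r}(x)$, and let $X_I^\sharp$ be the conditional expectation of $X_I$ given $\gamma|_{\hat I}$. Let $\tilde\gamma$ be a copy of $\gamma$, conditionally independent of it given $\gamma|_{\hat I}$. Then $\tilde\gamma=\gamma$ on $\hat I$, and $X_I-X_I^\sharp=\E[X_I-\tilde X_I\,|\,\gamma]$. Both $v$ and $\tilde v$ satisfy \eqref{Halpha}. So Proposition \ref{compare} applies, with $\Lambda=C\ell^\alpha$ and $\lambda\le C\ell^{-1}(\ell/r)^{\nu(\alpha)}$. Above height $r$, \eqref{interior} gives
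$$\|(N-\tilde N)(z)\|_{[2]}\le Cz_d^{-2}(\ell/z_d)^\alpha,$$
whose integral over $z_d>r$ is at most $C\ell^{-1}(\ell/r)^{1+\alpha}$. As $\beta\le1+\alpha$, we get
\begin{equation}\label{local}
\|X_I-X_I^\sharp\|_{[2]}\le C\ell^{-1/p_+}(\ell/r)^\beta r^nk_I.
\end{equation}

Let $\mathcal D_r$ be the set of dyadic cubes of half-side $r$, and $r_*$ the largest power of $2$ not exceeding $R$. We define $\Xi_I=X_I^\sharp-\E X_I$ for $I\in\mathcal D_\ell$. For $I\in\mathcal D_r$ with $r>\ell$, we define $\Xi_I=X_I^\sharp-\sum X_{I'}^\sharp$, the sum being over the children $I'$ of $I$. By \eqref{dec},
\begin{equation}\label{tele}
v(y)-\E v(y)=\sum_{\ell\le r\le r_*}\ \sum_{I\in\mathcal D_r}\Xi_I+\sum_{I\in\mathcal D_{r_*}}(X_I-X_I^\sharp)+O(1/R).
\end{equation}
Each $\Xi_I$ is centered and depends only on $\gamma|_{\hat I}$. So for each $r$, the $\Xi_I$ split into $3^n$ families of independent variables. For independent centered variables, $\|\sum\Xi_I\|_{[2]}^2\le C\sum\|\Xi_I\|_{[2]}^2$ \cite[Proposition 2.6.1]{Ver}. By \eqref{dec}, the level $r=\ell$ has norm at most $C(\ell/R)^{n/2}$. For $r>\ell$, the variable $\Xi_I$ obeys the bound \eqref{local}. The last sum in \eqref{tele} is estimated by \eqref{local} and the triangle inequality. Altogether,
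\begin{equation}\label{upper}
\Big\|v(y)-\E v(y)-\sum_{I\in\mathcal D_\ell}\Xi_I\Big\|_{[2]}\le C\ell^{-1/p_+}(\ell/R)^{n/2}\sum_{\ell\le r\le r_*}(r/\ell)^{n/2-\beta},
\end{equation}
where $r$ runs over powers of $2$. The term $O(1/R)$ has been absorbed, because $n\le2$.

In view of \eqref{mean}, property \eqref{Halpha} thus holds with exponent $n/2$ if $\beta(\alpha)>n/2$, and with any exponent smaller than $\beta(\alpha)$ otherwise.
\begin{itemize}
\item If $p\le2$, then $\beta(\alpha)=\min(\alpha+\frac12,\frac m2)$ and $\frac m2>1$. We reach $n/2$ in finitely many steps.
\item If $p>2$, then $\beta(\alpha)=\min(\frac{1+2\alpha}p,\frac1{p-2})$, whose iterates increase to $\frac1{p-2}$. This limit exceeds $n/2$ exactly when $p<\frac{2d}{d-1}$.
\end{itemize}
The bound on $\na v$ follows from \eqref{interior}. This proves ii).

\subsubsection*{Optimality}
Let $p<\frac{2d}{d-1}$, so that $\beta(n/2)>n/2$. Let $\mathcal O$ be the union of the balls of diameter $1$ centered at the points of a unit Poisson process in $\R^n$. We take $\gamma=-1_{\mathcal O}(\cdot/\ell)$. This wall has range $\ell$, and its law is invariant under all translations. Below, $o(1)$ refers to $\ell\to\infty$, uniformly in $R\ge\ell$.

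Above a constant wall $\gamma_0$, the solution is $-\gamma_0\xi$ for $y_d>0$. For fixed $L$, our wall is constant on $Q_L(k)$ with probability $1-o(1)$. By Proposition \ref{SV}, \eqref{cell} and $|N|\le Cy_d^{-2}$, the bounded variable
$$\int_{\square_k}|v(\cdot,h)+\gamma\xi|+\int_{\square_k\times(h,\infty)}|N|$$
is therefore $o(1)$ in $L^2(\Pb)$. So, for $I\in\mathcal D_\ell$, the variable $X_I$ differs from $-\int_I\gamma\,P\xi$ by $o(1)\ell^nk_I$ in $L^2(\Pb)$. Using independence as above, and \eqref{upper}, we get in $L^2(\Pb)$
$$v(y)-\E v(y)=-\int_{\R^n}(\gamma(z')-\E\gamma)\,P(\hat y,z')\xi\,dz'+o(1)(\ell/R)^{n/2}.$$
As $R\to\infty$, the variance of the integral is equivalent to $c_0(\ell/R)^n$, where
$$c_0=\int\operatorname{Cov}(1_{\mathcal O}(0),1_{\mathcal O}(x))\,dx\int|P(e_d,z')\xi|^2dz'.$$
The first factor is positive. So is the second, since Lemma \ref{rep} for a constant wall gives $\int P\xi\,dz'=\xi$. Fixing $\ell$ large proves iii). \qed

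\section{Error estimates, wall laws}

\subsection{The exact flow and the effective flow}

We return to \eqref{channel}, with a stationary wall. We set $L=1/\eps$ and $U(y)=\eps^{-1}u^\eps(\eps y)$. As in \cite{BGV}, stationarity plays the role of the lateral periodicity condition. Consider the stationary fields in $\V_\gamma$ which vanish for $y_d>L$ and satisfy $\langle|\na U|^p\rangle<\infty$. By Korn's inequality, the functional $\langle\frac1p|DU|^p-\eps e_1\cdot U\rangle$ has a unique minimizer in this space. This defines $u^\eps$. For all $Z$ in the same space,
\begin{equation}\label{EL}
\langle S(DU):DZ\rangle=\eps\langle e_1\cdot Z\rangle.
\end{equation}
Almost surely, $u^\eps$ is a weak solution of \eqref{channel}. Otherwise, one could select measurably a bounded, compactly supported test field with positive defect, and the sum of its translates would contradict \eqref{EL}.

For $\omega\in\R^n$, we have $S(A_\omega)=2A_{\sigma(\omega)}$, where $\sigma(\omega)=2^{-p/2}|\omega|^{p-2}\omega$. The Poiseuille flow of the flat channel is $u^0(x_d)=\int_0^{x_d}\sigma^{-1}((\frac12-t)e_1)\,dt$. Its shear rate at the wall is $\xi=\sigma^{-1}(e_1/2)$. Let $v$ and $u^\infty=\mathcal F(\xi)$ be the corresponding boundary layer and tail. The effective flow $u^N(x_d)$ solves the equations \eqref{channel} in the flat channel, with
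\begin{equation}\label{walllaw}
u^N|_{x_d=0}=\eps\,\mathcal F\big(\partial_du^0|_{x_d=0}\big),\qquad u^N|_{x_d=1}=0.
\end{equation}
Explicitly, $u^N=\eps u^\infty+\int_0^{x_d}\sigma^{-1}(c-te_1)\,dt$, where $c\in\R^n$ is fixed by the condition at the top. The map $c\mapsto\int_0^1\sigma^{-1}(c-te_1)\,dt$ is the gradient of a strictly convex superlinear function. It vanishes at $e_1/2$ and is strongly monotone near this point. So $c$ exists, is unique, and $|c-e_1/2|\le C\eps$.

\subsection{Construction of an approximate solution}

Let $V(y_d)=\eps^{-1}u^N(\eps y_d)=u^\infty+\xi y_d+V_1(y_d)$. We have $V_1(0)=0$, and $|\partial_dV_1|\le C\eps(1+y_d)$ for $y_d\le L/4$. We fix $\kappa\le\frac14$ such that $|\partial_dV_1|\le|A|/4$ on $(0,\kappa L)$ for small $\eps$. Let $\chi(y_d)$ equal $1$ for $y_d\le\kappa L/2$ and $0$ for $y_d\ge\kappa L$, with derivatives of order $j$ bounded by $CL^{-j}$. We denote
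$$\bar\theta^2=\eps\Big(1+\int_h^L\theta(t)^2dt\Big).$$
As $\theta$ is nonincreasing, $\theta(\kappa L/2)\le C\bar\theta$.

The divergence of $\chi(v-u^\infty)$ must be corrected by a stationary field. Let $j_L$ be a radial mollifier on $\R^n$ at scale $L$. There is a compactly supported field $q_L$ with $\dive'q_L=\delta_0-j_L$ and $\|q_L\|_{L^1}\le CL$. With $\psi$ associated to $v$, and convolutions taken in $y'$, we set
$$\Theta=j_L*(\psi-u^\infty y_d)-q_L*v_d,\qquad W=\chi(v-u^\infty)+\chi'\Theta.$$
Then $\dive'\Theta=-v_d$, so that $\dive W=0$. For $\kappa L/2\le y_d\le\kappa L$, the first term of $\Theta$ has $L^2(\Pb)$ norm at most $C(1+\int_h^L\theta)\le CL\bar\theta$. The second has norm at most $CL\theta(y_d)$. Each derivative gains a factor $1/L$: in the first term, a horizontal derivative falls on $j_L$, and $\partial_d(\psi-u^\infty y_d)=v'-u^\infty$. Using \eqref{bounds} in the same way for the almost sure bound, we find
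\begin{equation}\label{W}
\|W(y)\|_{L^2(\Pb)}+L\|\na W(y)\|_{L^2(\Pb)}\le C\bar\theta,\qquad|\na W|\le C\eps,\qquad\text{for }y_d\ge\kappa L/2.
\end{equation}
Let $\zeta(y_d)$ equal $1$ for $y_d\le h$ and $0$ for $y_d\ge h+1$. We define
$$U_{app}=u\ \text{ for }y_d\le h,\qquad U_{app}=V-\zeta V_1+W\ \text{ for }h\le y_d\le L,$$
and extend it by zero. There is no jump at $y_d=h$ or $y_d=L$. So $Z=U-U_{app}$ is a test field for both \eqref{EL} and Lemma \ref{stat}.

\subsection{Error estimates}

We measure the error by
$$\Err(\eps)^2=\E\int_{h\eps}^1\fint_{\eps\square_0}\min\big(|u^\eps-u^N|^2,\,|u^\eps-u^N|^{p_-}\big)\,dx'\,dx_d.$$
For $p\ge2$, $\Err(\eps)$ is the $L^2$ norm. For $p<2$, it controls the $L^p$ norm, and the $L^2$ norm on the set where the error is at most $1$.

\begin{Theorem}[Error estimates]\label{thERR}
Let $\gamma$ be stationary, and let $\eps\to0$.
\begin{description}
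\item[i)] If $\gamma$ is ergodic, then $\Err(\eps)=o(\eps)$.
\item[ii)] If $\gamma$ has finite range and $1<p\le2$, then
$$\Err(\eps)\le C\eps^{3/2}|\ln\eps|^{1/2}\ \text{ if }d=2,\qquad\Err(\eps)\le C\eps^{3/2}\ \text{ if }d=3.$$
For the wall of Theorem \ref{thCV} iii), the reverse inequalities also hold, with another constant.
\item[iii)] If $\gamma$ has finite range and $p>2$, then $\Err(\eps)\le C\eps^{1+\frac1{2(p-1)}}$.
\end{description}
\end{Theorem}
We do not claim that the rate in iii) is optimal.

\medskip
\noindent\emph{Proof.} \emph{Step 1: energy estimate.} Let $\Sigma=2A_{c-\eps y_de_1}$, which equals $S(DV)$ for $y_d>0$. An integration by parts gives $\langle\Sigma:DZ\rangle=\eps\langle e_1\cdot Z\rangle$. By \eqref{EL} and Lemma \ref{stat},
$$\mathcal E:=\langle\en(DU,DU_{app})\rangle=\langle\mathcal T:DZ\rangle,\qquad\mathcal T=\Sigma+S(Du)-S(A)-S(DU_{app}).$$
By \eqref{A2},
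$$\mathcal E\le C\big\langle1_{y_d<L}\,(|S(DU_{app})|+|\mathcal T|)^{p'-2}|\mathcal T|^2\big\rangle.$$
We distinguish three regions.
\begin{itemize}
\item For $-1<y_d<h$, $\mathcal T=\Sigma-S(A)=O(\eps)$, and $S(Du)$ is bounded in $L^{p'}(T_0)$. The contribution is at most $C\eps^{\min(2,p')}$.
\item For $h<y_d<\kappa L/2$, all strains stay in a region where $S$ is smooth, and the weight is bounded. Up to a term $O(\eps)1_{y_d<h+1}$, $\mathcal T$ is the second difference
$$S(A+DV_1)+S(A+Dv)-S(A)-S(A+DV_1+Dv),$$
which is bounded by $C\eps y_d|Dv|$. The contribution is at most $C\eps^2(1+\int_h^L\theta^2)=C\eps\bar\theta^2$.
\item For $\kappa L/2<y_d<L$, we have $|\mathcal T|\le C(|DW|+|Dv|)$. So $|\mathcal T|\le C\eps$, and $\E|\mathcal T|^2\le C\eps^2\bar\theta^2$ by \eqref{W}. The weight is at most $C(1+|c_1-\eps y_d|^{p'-2})$, whose integral is $O(L)$ because $p'-2>-1$. The contribution is again at most $C\eps\bar\theta^2$.
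\end{itemize}
Hence
\begin{equation}\label{energy}
\mathcal E\le C\big(\eps^{\min(2,p')}+\eps\bar\theta^2\big).
\end{equation}

\emph{Step 2: upper bounds.} Let $z(x)=\eps Z(x/\eps)$, and $x_d>h\eps$. For $\omega\in\{e_d,e_d+e_1,\dots,e_d+e_n\}$, we have $\partial_\omega(z\cdot\omega)=Dz\,\omega\cdot\omega$. We integrate along the $d$ segments with these directions that join $x$ to the top of the channel, where $z=0$. Let $J(x)$ be the integral of $\en=\en(DU,DU_{app})(\cdot/\eps)$ over these segments. By stationarity, $\E\fint_{\eps\square_0}J\,dx'\le C\eps\mathcal E$.

If $p\le2$, then $|Dz|\le C(\en^{1/2}+\en^{1/p})$, since $DU_{app}$ is bounded above height $h$. So $|z|\le C(J^{1/2}+J^{1/p})$. If $p>2$, then $|Dz|^2\le C\en\,(1+|c_1-x_d|^{p'-2})$, and the Cauchy--Schwarz inequality gives $|z|^2\le CJ$. In both cases $\min(|z|^2,|z|^{p_-})\le CJ$.

Now $u^\eps-u^N=z+\eps(W-\zeta V_1)(\cdot/\eps)$, and the mean square of the last term is at most $C\eps^2\bar\theta^2$. Therefore
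$$\Err(\eps)^2\le C\eps^2\big(\eps^{\min(1,p'-1)}+\bar\theta^2\big).$$
In case i), $\bar\theta\to0$. In case ii), $\theta(t)^2\le Ct^{-n}$. In case iii), $\theta(t)^2\le Ct^{-1/(p-1)}$, and $p'-1=\frac1{p-1}$. This proves the three upper bounds.

\emph{Step 3: lower bounds.} Let $p\le2$, and take the wall of Theorem \ref{thCV} iii). Its lower bound in $L^2(\Pb)$, together with the upper bound in $L^4(\Pb)$ given by Theorem \ref{thCV} ii), yields $\E|v(y)-u^\infty|\ge c'y_d^{-n/2}$ for $y_d\ge h'$, with some $c'>0$ and $h'\ge h+1$.

Let $H\simeq\eps^{-1/2}$ be an integer. By \eqref{A1} and the inequalities of H\"older and Korn, $\langle1_{y_d<H}|\na Z|^p\rangle\le C\mathcal E^{p/2}H^{1-p/2}$. By \eqref{energy}, $\mathcal E\le C\eps^2|\ln\eps|$. So, for $y_d\le H$,
$$\E\int_{\square_0}|Z|\,dy'\le C(H\mathcal E)^{1/2}=o(\eps^{1/2})=o(y_d^{-n/2}).$$
For $h'\le y_d\le H$, we have $(u^\eps-u^N)(\eps y)=\eps(v-u^\infty+Z)(y)$. The function $\min(t^2,t^p)$ is comparable to the convex function $\Psi$. Jensen's inequality then gives $\Err(\eps)^2\ge C^{-1}\eps^3\int_{h'}^Hy_d^{-n}dy_d$, as required. \qed

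\subsection{Comment on the wall law}

Whenever $u^\infty\ne0$, the flows $u^N$ and $u^0$ differ by a term of order $\eps$. The no-slip condition on the flat wall is then only accurate to order $\eps$, and \eqref{walllaw} improves on it for every ergodic wall.

The function $\mathcal F$ depends only on $p$ and on the law of the wall. By uniqueness and scaling, $\mathcal F(\lambda\xi)=\lambda\mathcal F(\xi)$ for all real $\lambda\ne0$. In dimension two, this forces $\mathcal F(\xi)=\lambda_*\xi$ for a constant $\lambda_*$. The same is true in dimension three when the law of the wall is invariant under rotations and reflections. In these cases, $u^N$ satisfies the linear Navier condition
$$u_d=0,\qquad u'=\eps\lambda_*\,\partial_du'\qquad\text{at }x_d=0,$$
up to $O(\eps^2)$. The slip length $\eps\lambda_*$ does not depend on the shear rate, although the viscosity does.

\section{Appendix: auxiliary estimates}

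\subsubsection*{Inequalities}
For symmetric matrices $F,G$, any matrix $T$, and $\mu>0$, one has (see \cite{DE})
\begin{equation}\label{A1}
\en(F,G)\simeq(|F|+|G|)^{p-2}|F-G|^2\simeq(|S(F)|+|S(G)|)^{p'-2}|S(F)-S(G)|^2,
\end{equation}
\begin{equation}\label{A2}
|T||F-G|\le\mu\,\en(F,G)+C_\mu(|S(G)|+|T|)^{p'-2}|T|^2.
\end{equation}
The function $\Psi$ is convex, and $\lambda^{p_+}\Psi(t)\le\Psi(\lambda t)\le\lambda^{p_-}\Psi(t)$ for $\lambda\le1$. If $\frac14\le|G|\le4$, then
\begin{equation}\label{A3}
\begin{gathered}
\en(F,G)\simeq\Psi(|F-G|),\qquad|S(F)-S(G)|\,t\le\mu\Psi(|F-G|)+C_\mu\Psi(t),\\
|S(F)-S(G)-S'(G)(F-G)|\le C\Psi(|F-G|).
\end{gathered}
\end{equation}
The last bound is Taylor's formula if $|F-G|\le\frac18$, and a comparison of growths otherwise.

Let $B$ be a box with sides comparable to $r$. Let $\Phi=\Psi$, or $\Phi(t)=t^s$ with $1<s<\infty$. The following facts are in \cite{DRS}.
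\begin{itemize}
\item Poincar\'e: $\int_B\Phi(|z-\fint_Bz|/r)\le C\int_B\Phi(|\na z|)$.
\item Korn: $\int_B\Phi(|\na(z-\varrho)|)+\int_B\Phi(|z-\varrho|/r)\le C\int_B\Phi(|Dz|)$ for some rigid motion $\varrho$.
\item Bogovskii: there is a linear operator $\Bo$, independent of $\Phi$, such that, for $f$ of zero mean, $\dive\Bo f=f$, $\Bo f=0$ on $\partial B$, and $\int_B\Phi(|\na\Bo f|)\le C\int_B\Phi(|f|)$.
\end{itemize}
One can take $\varrho=0$ if $z$ vanishes on a sub-box of comparable size. Poincar\'e's inequality on small subcubes gives
\begin{equation}\label{A4}
\fint_B\Psi(|z|/r)\le\mu\fint_B\Psi(|\na z|)+C_\mu\Psi\Big(\frac1r\fint_B|z|\Big).
\end{equation}
A rigid motion is determined by its values on a face $\Gamma$ of $B$. Hence, by Korn's inequality and the trace theorem,
\begin{equation}\label{A5}
\int_B|z|^2\le Cr^2\int_B|Dz|^2+Cr\int_\Gamma|z|^2.
\end{equation}

\subsubsection*{The linearized system}
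Consider $-\dive(\tilde aDz)+\na\pi=0$, $\dive z=0$, with $\tilde a$ uniformly positive on symmetric matrices. Subtracting a small multiple of $(\na z)^t$ from $\tilde aDz$ does not change the system, and makes it strongly elliptic. The linear theory of \cite{GM} thus applies. If $\tilde a$ is H\"older continuous in $B_1$, then
\begin{equation}\label{schauder}
\sup_{B_{1/2}}(|z|+|\na z|)\le C\int_{B_1}|z|.
\end{equation}
(The $L^1$ norm replaces the usual $L^2$ norm by the standard absorption argument.) If $\tilde a$ is constant, $z$ is smooth, and $\sup_{B_{1/2}}(|\na z|+|\na^2z|+|\na\pi|)\le C\|\na z\|_{L^2(B_1)}$. The same holds on $B_1^+$ when $z=0$ on the flat part of the boundary.

\begin{Lemma}\label{rep}
There are kernels $P(y,z')$ and $K(y,z)$, depending only on $a$, with the following properties. They are invariant under horizontal translations, homogeneous of degree $1-d$, and continuous up to $z_d=0$ away from $z=y$. They satisfy
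$$|P(y,z')|\le\frac{Cy_d}{|y-(z',0)|^d},\qquad|K(y,z)|\le\frac{C\min(y_d,|y-z|)}{|y-z|^d}.$$
For every solution $v$, every $t\ge0$, and almost every $y\in\R^d_+$,
$$v(y+te_d)=\int_{\R^n}P(y,z')\,v(z',t)\,dz'+\int_{\R^d_+}K(y,z)\,N(z+te_d)\,dz.$$
\end{Lemma}
\emph{Proof.} We first build the Green function $(\mathcal G,\Pi)$ of the system with coefficient $a$ in $\R^d_+$, with Dirichlet condition. Take the fundamental solution with pole $e_d$, whose gradient and pressure are homogeneous of degree $1-d$ about the pole. Cut it off near the pole, and correct its divergence. What remains is to solve the Dirichlet problem with a source $f_0\in C_c^\infty(B_2^+)$. Let $\phi_0$ be the finite energy solution.

Let $T\in L^2$ vanish in $B_\rho$, with $\rho\ge8$, and let $z_T$ be the finite energy solution with source $\dive T$. By the boundary estimate, $|z_T|\le C\rho^{-d/2}\|T\|_{L^2}$ on $B_2^+$. By duality, $\|\na\phi_0\|_{L^2(\R^d_+\setminus B_\rho)}\le C\rho^{-d/2}$. The local estimates then show that $\na\phi_0$ is $O(|z|^{-d})$, and that the pressure gradient is $O(|z|^{-d-1})$. We normalize the pressure to vanish at infinity. After scaling, $|\na_z\mathcal G|+|\Pi|$ satisfies the bound stated for $K$.

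We now prove the formula. After a vertical translation, we may take $t=0$. For $f\in C_c^\infty(\R^d_+)$, let $(\phi,\pi)$ be the Green potential of $f$. Then $|\na\phi|+|\pi|\le C(1+|z|)^{-d}$ and $|\phi|\le C(1+|z|)^{1-d}$. Since $M(1)<\infty$, the inequalities of Korn and Jensen show that $\fint_{B_\rho}(|\na v|+|v|/\rho)=O(\rho^{-1/2})$. This justifies the integration by parts
$$\int f\cdot v=\int_{\R^d_+}aD\phi:Dv+\int_{z_d=0}(aD\phi-\pi\,{\rm Id})e_d\cdot v.$$
Next, we test \eqref{BL} with $\chi_\rho\phi-\Bo(\na\chi_\rho\cdot\phi)$, where $\chi_\rho$ is a cut-off at scale $\rho$ and $\Bo$ acts on $B_{2\rho}^+$. The error terms have size $O(\rho^{-d})$ in $L^{p_+}$ average, while $S(Du)-S(A)$ tends to $0$ in the dual average. So $\int(aDv+N):D\phi=0$. The formula follows by Fubini's theorem, with $K$ built from $-D_z\mathcal G$, and $P$ from the traction of $(\mathcal G,\Pi)$ on $z_d=0$. \qed

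\subsubsection*{Regularity near a non-degenerate shear}

\begin{Lemma}\label{epsreg}
There are $\delta_0,\alpha_0>0$ with the following property. Let $u\in W^{1,p}(B_1)$ be a divergence-free weak solution of $-\dive S(Du)+\na\pi=0$. Let $|A|=1$. If $\lambda^2=\fint_{B_1}\Psi(|Du-A|)\le\delta_0$, then $\|Du-A\|_{C^{0,\alpha_0}(B_{1/2})}\le C\lambda$.
\end{Lemma}
\emph{Proof.} We claim that there are $\vartheta\in(0,\frac14)$ and $C$ such that the following holds. If $G$ is symmetric and trace-free, $\frac12\le|G|\le2$, and $\lambda^2=\fint_{B_1}\Psi(|Du-G|)$ is small enough, then for some symmetric trace-free $G'$,
$$|G'-G|\le C\lambda,\qquad\fint_{B_\vartheta}\Psi(|Du-G'|)\le\lambda^2/4.$$
Iterating this around each point of $B_{1/2}$ gives the lemma, by Campanato's criterion.

Suppose the claim fails along a sequence with $\lambda_k\to0$ and $G_k\to G$. By Korn's inequality, $u_k=G_ky+\varrho_k+\lambda_kz_k$, with $\varrho_k$ rigid and
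$$\int_{B_1}\Psi(\lambda_k|\na z_k|)+\int_{B_1}\Psi(\lambda_k|z_k|)\le C\lambda_k^2.$$
Along a subsequence, $z_k\to z$ weakly in $W^{1,p_-}$ and strongly in $L^1$. By \eqref{A3}, $z$ solves the linear system with coefficient $S'(G)$. By mollification and the linear estimates, $z$ is smooth, with $\|z\|_{C^2(B_{3/4})}\le C$.

Let $w_k=\lambda_k(z_k-z)$ and $F_k=G_k+\lambda_kDz$. By \eqref{A4}, $\int_{B_{3/4}}\Psi(|w_k|)=o(\lambda_k^2)$. We test the equation with $\varphi_k=\eta w_k-\Bo(\na\eta\cdot w_k)$, where $\eta\ge0$ is supported in $B_{3/4}$ and equals $1$ on $B_{1/2}$. We have $S(F_k)=S(G_k)+\lambda_kS'(G)Dz+o(\lambda_k)$ uniformly, and $\|D\varphi_k\|_{L^1}\le C\lambda_k$. So $\int S(F_k):D\varphi_k=o(\lambda_k^2)$. By \eqref{A3}, for any $\mu>0$,
$$\int\eta\,\en(Du_k,F_k)\le o(\lambda_k^2)+C\mu\lambda_k^2+C_\mu\int_{B_{3/4}}\Psi(|w_k|).$$
The left-hand side is therefore $o(\lambda_k^2)$. With $G_k'=G_k+\lambda_kDz(0)$, we obtain
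$$\fint_{B_\vartheta}\Psi(|Du_k-G_k'|)\le C\vartheta^2\lambda_k^2+o(\lambda_k^2),$$
where $C$ does not depend on $\vartheta$. This is a contradiction if $\vartheta$ was chosen small. \qed

\end{document}
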